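\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\f}{{\mathbf f}}
\newcommand{\m}{{\rm max}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\L}{{\mathcal L}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short proof of the level aspect sup-norm bound]{A short proof of the level aspect sup-norm bound for compact arithmetic surfaces}
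\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a quaternion division algebra over $\Q$ that splits at infinity. Let $\phi$ be a vector in an irreducible automorphic representation of $D^\times(\A)$ on which the units of an order of level $N$ act by a character. Saha bounded $\|\phi\|_\infty/\|\phi\|_2$ by a power of $N$ with exponent between $1/3$ and $11/24$, according to the factorization of $N$. We give a short proof that yields the exponent $1/3$ for every order. One inequality between the successive minima of an order replaces both of the original counting arguments and the classification of Gorenstein orders.

The proof also covers higher-dimensional representations of the unit group. There we make explicit a mild dependence on the ramified primes that is tacit in the original argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
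Fix an indefinite quaternion division algebra $D$ over $\Q$, of reduced discriminant $d$, and a maximal order $\O^\m$. An order $\O\subseteq\O^\m$ has \emph{level} $N=[\O^\m:\O]$ and adelic unit group $K_\O=\prod_p\O_p^\times$. Suppose that $\phi$ lies in an irreducible unitary automorphic representation $\pi$ of $D^\times(\A)$, has lowest non-negative weight at infinity, and is an eigenvector for $K_\O$. The sup-norm problem in the level aspect asks for a power saving over the trivial estimate $\|\phi\|_\infty\ll N^{1/2+\eps}\|\phi\|_2$, with $D$ and $\pi_\infty$ fixed.

For newforms and Eichler orders, Templier \cite{Te} obtained the exponent $11/24$. In the same setting Marshall \cite{Ma} obtained the bound $N_1^{1/2+\eps}$, where $N_1$ is the least positive integer whose square is divisible by $N$. Saha \cite[Theorem A]{Sa} treated arbitrary orders and proved
\begin{equation}\label{e:saha}
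\|\phi\|_\infty\ll_{D,\pi_\infty,\eps}N^\eps\min\bigl(\max(N^{1/3},N_1^{1/2}),\,N^{11/24}\bigr)\|\phi\|_2 .
\end{equation}
The exponent is $1/3$ for squarefull $N$ and $11/24$ for squarefree $N$. Stronger bounds have since been found for two families of newforms with trivial character. Hu and Saha \cite{HS} reached $5/24$ when $N$ is a power of a fixed odd prime, and Khayutin, Nelson and Steiner \cite{KNS} reached $1/4$ when $N$ is squarefree. For general orders we know of no proof of \eqref{e:saha} other than the original one.

\subsection{The main result}\label{s:intromain}
Our aim is a simple proof of \eqref{e:saha}. The argument never looks at the factorization of $N$, and so it gives more.

\medskip
\noindent\textbf{Theorem A.} (see Theorem \ref{t:main}) \emph{For every order $\O$ of level $N$ and every $\phi$ as above,}
$$\|\phi\|_\infty\ll_{D,\pi_\infty,\eps}N^{1/3+\eps}\|\phi\|_2 .$$

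Since the minimum in \eqref{e:saha} is at least $N^{1/3}$, Theorem A contains \eqref{e:saha}.

In the general form of Saha's result \cite[Theorem 1]{Sa}, the form $\phi$ generates a finite-dimensional representation $\rho$ of $K_\O$, and the right side of \eqref{e:saha} is multiplied by $\dim(\rho)^{1/2}$. In that generality we prove
\begin{equation}\label{e:introgen}
\|\phi\|_\infty\ll_{D,\pi_\infty,\eps}(N^{1/3}+s)^{1+\eps}\dim(\rho)^{1/2}\|\phi\|_2 ,
\end{equation}
where $s$ counts the primes $p\nmid dN$ at which $\rho$ does not act by scalars. Thus $s=0$ if $\rho$ is a character, or if $\rho$ is ramified only at primes dividing $dN$. One may always replace $s$ by $\log_2\dim(\rho)$.

\begin{remark}\label{r:s}
No term $s$ appears in the statement of \cite[Theorem 1]{Sa}, but its proof has a dependence of the same kind. The amplifier in \cite[\S4.1]{Sa} uses only primes in $[\Lambda,2\Lambda]$ at which $\rho$ is trivial, for $\Lambda=N^{1/3}$ and for $\Lambda\asymp N^{1/12}$. The lower bound asserted for it takes for granted that there are $\gg_\eps\Lambda^{1-\eps}$ such primes; if there are none, the amplifier is zero. Given that many primes, our estimate \eqref{e:final} yields the exponents $1/3$ and $11/24$ for these two values of $\Lambda$, with no term $s$. We therefore recover every case that the argument of \cite{Sa} establishes.

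We do \emph{not} prove the printed bound when $\dim(\rho)>2^{N^{1/3}}$ and, in addition, $\rho$ is non-scalar at nearly all primes in these intervals. The argument of \cite{Sa} does not reach that case either, and none of its applications needs it.
\end{remark}

\subsection{An application to newforms}
The better exponent at squarefree levels has the following consequence.

\medskip
\noindent\textbf{Theorem B.} (see Theorem \ref{t:new}) \emph{Let $\phi$ be a newform on $D^\times(\A)$ with trivial central character and level $C$ coprime to $d$. Write $C=C_0C_1$, where $C_0^2$ is the largest square dividing $C$. Then}
$$\|\phi\|_\infty\ll_{D,\pi_\infty,\eps}C^\eps C_0^{1/6}C_1^{1/3}\|\phi\|_2 .$$

This matches the bound proved for $\GL_2$ in \cite{Sa17}. It improves the bound $C^\eps C_0^{1/24}C_1^{11/24}$ of \cite[Theorem 3]{Sa}.

\subsection{Key ideas}
Amplification reduces the problem to counting small elements in the conjugates of $\O$, viewed as lattices in $M_2(\R)$. In \cite{Sa} this takes three steps. A sieve lemma and a chain of congruences give a count in terms of invariant factors (\S\S2.1--2.3 there). Brzezinski's classification of Gorenstein orders is then examined case by case, to find a conjugate with balanced invariant factors (\S3.7). A second count, based on quadratic subfields and their units, handles levels that are nearly squarefree (\S2.4). Successive minima are set aside in \cite{Sa} because they change under conjugation.

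The minima $\mu_1\le\dots\le\mu_4$ do change, but for every conjugate they satisfy
\begin{equation}\label{e:key}
\mu_1=1,\qquad \mu_4\le\mu_2\mu_3 .
\end{equation}
The reason is that in a division algebra the linear independence of $1,x,y$ forces that of $1,x,y,xy$. Since $\mu_2\mu_3\mu_4\gg N$, it follows at once that a ball of radius $T\ge1$ contains $O(T^2+T^4/N)$ lattice points. This replaces all three steps.

The analytic part also becomes shorter. We amplify the function $\Phi=(\sum_i|\phi_i|^2)^{1/2}$, where the $\phi_i$ form an orthonormal basis of $\rho$. It is non-negative and invariant under $K_\O$ and the centre. The test functions can then be sums of indicator functions, and the Cauchy--Schwarz inequality takes the place of the spectral expansion.

\subsection{Additional remarks}
Each tool used here has a precedent. The closest earlier work is that of Blomer and Michel \cite{BM}, who used successive minima to obtain the exponent $1/3$ for Eichler orders in definite algebras. Their count was extended in \cite{KNS} to indefinite Eichler orders of squarefree level. Both papers control the minima through the content, level and discriminant of the norm form.

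Bounding the last minimum of a ring by a product of earlier ones is an idea of Bhargava, Shankar, Taniguchi, Thorne, Tsimerman and Zhao \cite[\S3]{B6}, who applied it to number fields. Inequality \eqref{e:key} is its quaternionic version. It is also closely related to the principle that small elements of a quaternion order commute \cite{GL,Te}.

Amplification by primes and their squares is due to Iwaniec and Sarnak \cite{IS}, and we separate the two parts as in \cite{BHM,Sa}. Square determinants are counted by factoring a difference of squares, as in \cite{HT,Sa}. Pre-trace inequalities and norms of vector-valued forms appear in \cite{BHMM1,BHMM2}, and pointwise Hecke inequalities like Lemma \ref{l:hecke} appear in \cite{BL}. Our contribution is the observation that \eqref{e:key} settles the counting problem for all orders and all base points at once.

Our count uses the ring structure. It does not replace Saha's count for general lattices, which is needed in \cite{HS}.

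\section{A counting problem for orders}

\subsection{Successive minima}
Let $\|\cdot\|$ be the operator norm on $M_2(\R)$. We have
$$\|1\|=1,\qquad\|xy\|\le\|x\|\|y\|,\qquad|\det x|\le\|x\|^2,\qquad|\tr x|\le2\|x\|,$$
and $\|u^{-1}\|=\|u\|$ for $u\in\SL_2(\R)$. For a lattice $\L\subset M_2(\R)\cong\R^4$ of covolume $V$, put
$$\L[T]=\{\alpha\in\L:\|\alpha\|\le T\}.$$
The successive minimum $\mu_i$ is the least $T$ for which $\L[T]$ contains $i$ linearly independent vectors. We use two standard facts, valid for every lattice and every $T>0$ with absolute implied constants:
\begin{equation}\label{e:gon}
V\ll\mu_1\mu_2\mu_3\mu_4,\qquad\qquad\#\L[T]\ll\prod_{i=1}^4\Bigl(1+\frac T{\mu_i}\Bigr).
\end{equation}
The first follows from Hadamard's inequality. For the second see \cite[Proposition 2.1]{BHW}.

\subsection{Small elements of an order}

\begin{proposition}\label{p:count}
Let $\L$ be the image of an order of $D$ under any algebra isomorphism $D\otimes\R\cong M_2(\R)$, and let $V$ be its covolume. For $T\ge1$,
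\begin{align}
\#\L[T]&\ll T^2+\frac{T^4}V,\label{e:count1}\\
\#\{\alpha\in\L[T]:\det\alpha\text{ is a perfect square}\}&\ll_\eps T^\eps\Bigl(T+\frac{T^3}V\Bigr).\label{e:count2}
\end{align}
The implied constants do not depend on the order or on the isomorphism.
\end{proposition}

\begin{proof}
A non-zero $\alpha\in\L$ has non-zero integral determinant, so $\|\alpha\|\ge1$. Hence $\mu_1=1$. By the definition of the minima, we can choose $x\in\L[\mu_2]$ outside $\Q$, and then $y\in\L[\mu_3]$ outside $E=\Q+\Q x$. As $D$ is a division algebra, $E$ is a field, and so $E\cap Ey=0$. Thus $1,x,y,xy$ are linearly independent elements of $\L[\mu_2\mu_3]$. This proves \eqref{e:key}.

By \eqref{e:gon} we now have $V\ll\mu_2\mu_3\mu_4\le(\mu_2\mu_3)^2$, and
$$\#\L[T]\ll T\Bigl(1+\frac T{\mu_2}+\frac{T^2}{\mu_2\mu_3}+\frac{T^3}{\mu_2\mu_3\mu_4}\Bigr)\ll T^2+\frac{T^3}{V^{1/2}}+\frac{T^4}V .$$
The middle term is the geometric mean of the other two, so \eqref{e:count1} follows.

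For \eqref{e:count2}, divide $\L$ into cosets of $\Z=\L\cap\Q$. A coset that meets $\L[T]$ has at least $T$ elements in $\L[2T]$. By \eqref{e:count1}, there are $O(T+T^3/V)$ such cosets. The coset $\Z$ contributes $O(T)$ elements. On each of the others, the integer
$$\Delta=(\tr\alpha)^2-4\det\alpha=(2\alpha-\tr\alpha)^2$$
is constant and satisfies $|\Delta|\le8T^2$. It is non-zero because $\alpha\notin\Q$ and $D$ is a division algebra. If $\det\alpha=n^2$, then
$$(\tr\alpha-2n)(\tr\alpha+2n)=\Delta .$$
The divisor bound leaves $O_\eps(T^\eps)$ values for $\tr\alpha$, and the trace determines $\alpha$ within its coset.
\end{proof}

\section{The main result: Statement and applications}

\subsection{Notation}
Put $G=D^\times$, let $G'$ be its quotient by the centre, and let $X=G'(\Q)\bs G'(\A)$, a compact space. We identify $D\otimes\R$ with $M_2(\R)$, and $\O^\m_p$ with $M_2(\Z_p)$ for $p\nmid d$. The reduced norm $\nr$ then becomes the determinant. Write $K_p=(\O_p^\m)^\times$ and $\widehat\O=\prod_p\O_p$. An element $g\in G(\A)$ has components $g_\infty\in\GL_2(\R)$ and $g_\f\in G(\A_\f)$.

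Fix a Haar measure on $G'(\R)$, and give the image of $K_{\O^\m}$ in $G'(\A_\f)$ volume $1$. The norm $\|\cdot\|_2$ is that of $L^2(X)$. We write $R$ for right translation. If $f$ is a function on $G'(\A)$ or $G'(\A_\f)$, then $R(f)\Phi(g)=\int f(h)\Phi(gh)\,dh$. A form $\phi$ has \emph{weight} $k$ if
$$\phi(gr_\theta)=e^{ik\theta}\phi(g),\qquad r_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.$$
The basic facts that we use about representations of $\GL_2$ and Hecke operators can be found in \cite{Bu}.

\subsection{Two facts on orders}

\begin{lemma}\label{l:orders}
Let $\O\subseteq\O^\m$ be an order of level $N$.
\begin{enumerate}
\item The index $\nu=[K_{\O^\m}:K_\O]$ satisfies $\nu\ll_\eps N^{1+\eps}$.
\item For $g\in G(\A)$, Proposition \ref{p:count} applies to $\L_g=g_\infty^{-1}\bigl(D\cap g_\f\widehat\O g_\f^{-1}\bigr)g_\infty$ with $V=dN$.
\end{enumerate}
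\end{lemma}

\begin{proof}
(1) An element $x\in\O_p$ is a unit exactly when $p\nmid\nr(x)$. Since $\nr(x+t)$ is a monic quadratic polynomial in $t$, the proportion of units in $\O_p/p\O_p$ is at least $\max(1-2/p,\,p^{-4})\ge1/16$. Additive Haar measure on $D_p$ is invariant under multiplication by $K_p$, so $[K_p:\O_p^\times]\le16\,[\O_p^\m:\O_p]$. Take the product over $p\mid N$.

(2) The order $D\cap g_\f\widehat\O g_\f^{-1}$ is everywhere locally isomorphic to $\O$. It therefore has the same discriminant, which is $(dN)^2$ by \cite[Lemma 15.2.15 and Theorem 15.5.5]{Vo}. That is, $|\det(\tr(e_ie_j))|=(dN)^2$ for a $\Z$-basis $(e_i)$ of $\L_g$. For the standard basis of $M_2(\R)$ the same expression equals $1$. Hence $V=dN$.
\end{proof}

\subsection{Statement of the main theorem}

\begin{theorem}\label{t:main}
Let $\O\subseteq\O^\m$ be an order of level $N$. Let $\phi$ be a form of weight $k$ in an irreducible unitary automorphic representation $\pi$ of $G(\A)$, and let $\rho$ be the finite-dimensional representation of $K_\O$ that it generates. Let $s$ be the number of primes $p\nmid dN$ for which $\rho(K_p)$ does not consist of scalars. Then
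\begin{equation}\label{e:main}
\|\phi\|_\infty\ll_{D,\pi_\infty,k,\eps}(N^{1/3}+s)^{1+\eps}\dim(\rho)^{1/2}\|\phi\|_2 .
\end{equation}
\end{theorem}

The lowest non-negative weight is determined by $\pi_\infty$, so this gives \eqref{e:introgen}. Theorem A is the case $\dim(\rho)=1$, in which $s=0$.

\begin{corollary}\label{c:log}
The bound \eqref{e:main} also holds with $\log_2\dim(\rho)$ in place of $s$.
\end{corollary}

\begin{proof}
If $\rho$ is irreducible, then $\rho\cong\otimes_p\rho_p$ with at least $s$ factors of dimension greater than $1$. So $2^s\le\dim(\rho)$. In general, write $\rho$ as an orthogonal sum of irreducibles $\rho_i$, and apply this case to the components $\psi_i$ of $\phi$. By Cauchy--Schwarz, $\sum_i\dim(\rho_i)^{1/2}\|\psi_i\|_2\le\dim(\rho)^{1/2}\|\phi\|_2$.
\end{proof}

\subsection{Minimal vectors, microlocal lifts and newforms}
In each application in \cite[\S\S3.4--3.5]{Sa}, the dimension of $\rho$ is polynomial in the conductor $C$, and the stated bound has a factor $C^\eps$. Corollary \ref{c:log} therefore recovers all of them, including the bound $C^{1/6+\eps}$ for minimal vectors and for $p$-adic microlocal lifts. For newforms it gives an improvement.

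\begin{theorem}\label{t:new}
Suppose that $\pi$ has trivial central character and has a non-zero $K_p$-fixed vector for each $p\mid d$. Write its conductor away from $d$ as $C=C_0C_1$, where $C_0^2$ is the largest square dividing $C$. Then the newform $\phi\in\pi$ of lowest non-negative weight satisfies
$$\|\phi\|_\infty\ll_{D,\pi_\infty,\eps}C^\eps C_0^{1/6}C_1^{1/3}\|\phi\|_2 .$$
\end{theorem}

\begin{proof}
We follow the deduction of \cite[Theorem 3]{Sa}. Let $\O$ be an Eichler order of level $C_1/C_0$. By the local computation in \cite[\S2.7]{Sa17}, some $G(\A_\f)$-translate of $\phi$ generates a representation of $K_\O$ of dimension $\ll_\eps C^\eps C_0$. Translation preserves both norms, so Corollary \ref{c:log} gives the bound $C^\eps(C_1/C_0)^{1/3}C_0^{1/2}\|\phi\|_2$.
\end{proof}

\subsection{Preparations for the proof}
From now on we are in the setting of Theorem \ref{t:main}. Implied constants may depend on $D$, $\pi_\infty$, $k$ and $\eps$, and on nothing else.

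Let $W$ be the span of $R(K_\O)\phi$, with orthonormal basis $\phi_1,\dots,\phi_r$, where $r=\dim(\rho)$. Put
$$F=(\phi_1,\dots,\phi_r):G(\A)\to\C^r,\qquad\Phi=|F|=\Bigl(\sum_i|\phi_i|^2\Bigr)^{1/2}.$$
The central character of $\pi$ is unitary, so $\Phi$ is a continuous function on $X$. It does not depend on the choice of orthonormal basis, so it is right $K_\O$-invariant. Moreover,
\begin{equation}\label{e:Phi}
|\phi(g)|\le\|\phi\|_2\,\Phi(g),\qquad\|\Phi\|_2^2=\dim(\rho).
\end{equation}
It is therefore enough to bound $\Phi$.

Call a prime $p$ \emph{good} if $p\nmid2dN$ and $K_p$ acts on $W$ by scalars. At most $s+\log_2(2dN)$ primes are not good.

\section{Amplification}

\subsection{Test functions}
We first bound $\Phi$ by its local averages, at infinity and at each good prime.

\begin{lemma}\label{l:arch}
There is an open neighbourhood $U=U^{-1}$ of the identity in $G'(\R)$, depending only on $\pi_\infty$ and $k$, such that
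$$\Phi(g)\ll\int_U\Phi(gu)\,du\qquad\text{for all }g\in G(\A).$$
Every element of $U$ has a representative $u\in\SL_2(\R)$ with $\|u\|^2<2$.
\end{lemma}

\begin{proof}
The weight $k$ subspace of $\pi_\infty$ is spanned by one unit vector $v$, and $W\subseteq v\otimes\pi_\f$. Put $c(u)=\langle\pi_\infty(u)v,v\rangle$. The weight $k$ component of $\pi_\infty(u)v$ is $c(u)v$, so
\begin{equation}\label{e:mean}
c(u)F(g)=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}F(gr_\theta u)\,d\theta .
\end{equation}
Let $U$ be the image of $\{u\in\SL_2(\R):\|u\|^2<2,\ |c(u)|>1/2\}$. It is open, contains the identity, and is stable under inversion and under left multiplication by each $r_\theta$. Taking lengths in \eqref{e:mean} and integrating over $U$ gives $\frac12\vol(U)\Phi(g)\le\int_U\Phi(gu)\,du$.
\end{proof}

For $n\ge1$ coprime to $dN$, let $H_n$ be the image in $G'(\A_\f)$ of $\{x\in\widehat\O:\nr(x)\in n\widehat\Z^\times\}$. It is stable under inversion, because $x^{-1}$ is a scalar multiple of $\tr(x)-x$. The set $H_1$ is the image of $K_\O$ and has volume $1/\nu$. Define
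$$\kappa_n=\nu\,n^{-1/2}\,\mathbf 1_{H_n}.$$
These functions give the normalized Hecke operators on $G'$, and they satisfy the Hecke relation
\begin{equation}\label{e:hecke}
\kappa_m*\kappa_n=\sum_{t\mid\gcd(m,n)}\kappa_{mn/t^2}.
\end{equation}

\begin{lemma}\label{l:hecke}
If $p$ is good, then $\Phi\le R(\kappa_p)\Phi+R(\kappa_{p^2})\Phi$ pointwise.
\end{lemma}

\begin{proof}
Since $p$ is odd, the commutator subgroup of $K_p=\GL_2(\Z_p)$ is $\SL_2(\Z_p)$. So $K_p$ acts on $W$ by $\eta\circ\det$ for a character $\eta$ of $\Z_p^\times$. Extend $\eta$ to $\Q_p^\times$ by $\eta(p)=1$. The twist $\pi_p\otimes\eta^{-1}$ is then unramified, and its $K_p$-fixed vectors form a line. Let $\lambda(p^j)$ be the normalized Hecke eigenvalues on this line. Then
$$\lambda(p^j)F(g)=p^{-j/2}\sum_h\eta(\det h)^{-1}F(gh),$$
where $h$ runs over $\{h\in M_2(\Z_p):\det h\in p^j\Z_p^\times\}/K_p$. The cosets $hH_1$ partition $H_{p^j}$, so taking lengths gives
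$$|\lambda(p^j)|\,\Phi(g)\le p^{-j/2}\sum_h\Phi(gh)=R(\kappa_{p^j})\Phi(g).$$
Finally, $\lambda(p)^2-\lambda(p^2)$ is the value at $p$ of the central character of the twist. It has modulus $1$, and this forces $|\lambda(p)|+|\lambda(p^2)|\ge1$.
\end{proof}

Let $\Lambda\ge1$, and let $\P$ be a set of $P\ge1$ good primes in $[\Lambda,2\Lambda]$. For $j=1,2$ put
$$a_j=\sum_{p\in\P}\kappa_{p^j},\qquad f_j=\mathbf 1_U\otimes a_j .$$
Summing Lemma \ref{l:hecke} over $\P$ and applying Lemma \ref{l:arch}, we obtain
\begin{equation}\label{e:amp}
P\,\Phi(g)\ll R(f_1)\Phi(g)+R(f_2)\Phi(g).
\end{equation}
We also have $\mathbf 1_U*\mathbf 1_U\le\vol(U)\mathbf 1_{U^2}$, where $U^2=U\cdot U$, and \eqref{e:hecke} gives
\begin{equation}\label{e:square}
a_1*a_1+a_2*a_2\le2P\kappa_1+2\sum_{p,q\in\P}\kappa_{pq}+\sum_{p,q\in\P}\kappa_{p^2q^2}.
\end{equation}

\subsection{The automorphic kernel}
Fix $g\in G(\A)$ and let $f$ be $f_1$ or $f_2$. This function is bounded, non-negative and compactly supported, and $f(h^{-1})=f(h)$. Put $\mathcal K(x)=\sum_{\gamma\in G'(\Q)}f(g^{-1}\gamma x)$. Unfolding gives $R(f)\Phi(g)=\int_X\mathcal K(x)\Phi(x)\,dx$, and also
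$$\int_X\mathcal K(x)^2\,dx=\sum_{\gamma}\int_{G'(\A)}f(g^{-1}\gamma x)f(x^{-1}g)\,dx=\sum_\gamma(f*f)(g^{-1}\gamma g).$$
By Cauchy--Schwarz and \eqref{e:Phi},
\begin{equation}\label{e:cs}
\bigl(R(f)\Phi(g)\bigr)^2\le\dim(\rho)\sum_{\gamma\in G'(\Q)}(f*f)(g^{-1}\gamma g).
\end{equation}

Let $A(n)$ be the number of $\gamma\in G'(\Q)$ with $g^{-1}\gamma g\in U^2\times H_n$. Together, \eqref{e:amp}, \eqref{e:square} and \eqref{e:cs} give
\begin{equation}\label{e:geom}
P^2\Phi(g)^2\ll\nu\dim(\rho)\Bigl(P\,A(1)+\frac1\Lambda\sum_{p,q\in\P}A(pq)+\frac1{\Lambda^2}\sum_{p,q\in\P}A(p^2q^2)\Bigr).
\end{equation}

\subsection{The endgame}
We claim that
\begin{equation}\label{e:lift}
A(n)\le\#\{\alpha\in\L_g[2\sqrt n]:\det\alpha=n\}.
\end{equation}
Take a class counted by $A(n)$. Since $\A_\f^\times=\Q^\times\widehat\Z^\times$, it has a representative $\gamma\in D^\times$ with $g_\f^{-1}\gamma g_\f\in\widehat\O$ and $\nr(\gamma)\in n\widehat\Z^\times$. Then $\alpha=g_\infty^{-1}\gamma g_\infty$ lies in $\L_g$ and has determinant $\pm n$. It is also a real multiple of $u_1u_2$, where $u_i\in\SL_2(\R)$ and $\|u_i\|^2<2$. Hence $\det\alpha=n$ and $\|\alpha\|\le2\sqrt n$. As $\alpha$ determines $\gamma$, this proves \eqref{e:lift}.

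An integer has at most two representations as $pq$ with $(p,q)\in\P^2$. Apply \eqref{e:count1} to $\L_g$ with $T=2$ and $T=4\Lambda$, and apply \eqref{e:count2} with $T=8\Lambda^2$. Since $V=dN$, we get
$$A(1)\ll1,\qquad\sum_{p,q\in\P}A(pq)\ll\Lambda^2+\frac{\Lambda^4}N,\qquad\sum_{p,q\in\P}A(p^2q^2)\ll\Lambda^\eps\Bigl(\Lambda^2+\frac{\Lambda^6}N\Bigr).$$
Insert these bounds in \eqref{e:geom}, and use $P\le2\Lambda$ and $\nu\ll N^{1+\eps}$. Uniformly in $g$, we find
\begin{equation}\label{e:final}
\Phi(g)^2\ll(N\Lambda)^\eps\Bigl(\frac\Lambda P\Bigr)^2\Bigl(\frac N\Lambda+\Lambda^2\Bigr)\dim(\rho).
\end{equation}

Now take $\Lambda=B(N^{1/3}+s)^{1+\eps}$, and let $\P$ consist of all the good primes in $[\Lambda,2\Lambda]$. This interval contains $\gg\Lambda/\log\Lambda$ primes, and at most $s+\log_2(2dN)$ of them are not good. So $P\gg\Lambda/\log\Lambda$ once the constant $B$ is large enough in terms of $D$ and $\eps$. Since $N\le\Lambda^3$, estimate \eqref{e:final} becomes
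$$\Phi(g)^2\ll\Lambda^{2+5\eps}\dim(\rho).$$
By \eqref{e:Phi}, this is \eqref{e:main} after renaming $\eps$. Theorem \ref{t:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BHW} U. Betke, M. Henk and J. M. Wills, \emph{Successive-minima-type inequalities}, Discrete Comput. Geom. \textbf{9} (1993), 165--175.

\bibitem{B6} M. Bhargava, A. Shankar, T. Taniguchi, F. Thorne, J. Tsimerman and Y. Zhao, \emph{Bounds on $2$-torsion in class groups of number fields and integral points on elliptic curves}, J. Amer. Math. Soc. \textbf{33} (2020); arXiv:1701.02458.

\bibitem{BHMM1} V. Blomer, G. Harcos, P. Maga and D. Mili\'cevi\'c, \emph{The sup-norm problem for $\GL(2)$ over number fields}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1605.09360.

\bibitem{BHMM2} V. Blomer, G. Harcos, P. Maga and D. Mili\'cevi\'c, \emph{Beyond the spherical sup-norm problem}, J. Math. Pures Appl. \textbf{168} (2022); arXiv:2107.05973.

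\bibitem{BHM} V. Blomer, G. Harcos and D. Mili\'cevi\'c, \emph{Bounds for eigenforms on arithmetic hyperbolic $3$-manifolds}, Duke Math. J. \textbf{165} (2016); arXiv:1401.5154.

\bibitem{BM} V. Blomer and P. Michel, \emph{Hybrid bounds for automorphic forms on ellipsoids over number fields}, J. Inst. Math. Jussieu \textbf{12} (2013), 727--758.

\bibitem{BL} J. Bourgain and E. Lindenstrauss, \emph{Entropy of quantum limits}, Comm. Math. Phys. \textbf{233} (2003), 153--171.

\bibitem{Bu} D. Bump, \emph{Automorphic forms and representations}, Cambridge University Press, 1997.

\bibitem{GL} E. Z. Goren and K. E. Lauter, \emph{Class invariants for quartic CM fields}, Ann. Inst. Fourier \textbf{57} (2007); arXiv:math/0404378.

\bibitem{HT} G. Harcos and N. Templier, \emph{On the sup-norm of Maass cusp forms of large level. III}, Math. Ann. \textbf{356} (2013); arXiv:1110.4897.

\bibitem{HS} Y. Hu and A. Saha, \emph{Sup-norms of eigenfunctions in the level aspect for compact arithmetic surfaces, II: newforms and subconvexity}, Compos. Math. \textbf{156} (2020), 2368--2398.

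\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. (2) \textbf{141} (1995), 301--320.

\bibitem{KNS} I. Khayutin, P. D. Nelson and R. S. Steiner, \emph{Theta functions, fourth moments of eigenforms, and the sup-norm problem II}, arXiv:2207.12351.

\bibitem{Ma} S. Marshall, \emph{Local bounds for $L^p$ norms of Maass forms in the level aspect}, Algebra Number Theory \textbf{10} (2016); arXiv:1502.01006.

\bibitem{Sa17} A. Saha, \emph{Hybrid sup-norm bounds for Maass newforms of powerful level}, Algebra Number Theory \textbf{11} (2017), 1009--1045.

\bibitem{Sa} A. Saha, \emph{Sup-norms of eigenfunctions in the level aspect for compact arithmetic surfaces}, Math. Ann. \textbf{376} (2020); arXiv:1812.01572. Section numbers refer to the arXiv version.

\bibitem{Te} N. Templier, \emph{On the sup-norm of Maass cusp forms of large level}, Selecta Math. (N.S.) \textbf{16} (2010), 501--531.

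\bibitem{Vo} J. Voight, \emph{Quaternion algebras}, Graduate Texts in Mathematics 288, Springer, 2021.

\end{thebibliography}

\end{document}
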